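\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tD}{\widetilde D}
\newcommand{\tI}{\widetilde I}
\newcommand{\tH}{\widetilde H}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\en}[1]{\left[#1\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sibson $\alpha$-Mutual Information and its Axiomatic Characterizations,\\ Classical and Quantum}
\author{Claude}
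\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutual information has many R\'enyi generalizations, and more still for quantum states. We show that a short list of axioms leaves only Sibson's. A measure of dependence that is additive, normalized, monotone under the observer's operations, and increased by $O(k)$ by $k$ bits of side information is an average of Sibson $\alpha$-mutual informations, $\alpha\in[0,\infty]$. The quantum versions of these axioms leave exactly the averages of the sandwiched Sibson informations with $\alpha\in[1/2,\infty]$. For quantum conditional entropy, additivity, normalization, local data processing and the chain rule in its dimension-bound form already force an average of the optimized sandwiched entropies, again with $\alpha\in[1/2,\infty]$. In each case the averaging measure is unique and no continuity is assumed. Thus, within these axioms, the Sibson and Arimoto measures have exactly one quantum extension for $\alpha\ge1/2$ and none for $\alpha<1/2$.
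\end{abstract}

\tableofcontents

\section{Introduction}

R\'enyi entropies and divergences are singled out by simple properties. Every normalized entropy that is additive and monotone under mixing is an average of R\'enyi entropies, and divergences admit a similar description~\cite{MPST21,GT21}. For mutual information there are instead competing proposals, due to Sibson~\cite{Sibson}, Arimoto~\cite{Arimoto}, Csisz\'ar~\cite{Csiszar}, and Lapidoth and Pfister~\cite{LP}. Esposito, Gastpar and Issa~\cite{EGI} argue that Sibson's should be the standard one, on the strength of its properties, variational representations and applications. It is natural to ask whether some set of properties \emph{forces} this choice.

The closest earlier result is that of Rubboli, Haapasalo and Tomamichel~\cite{RHT}. They classify the classical conditional entropies that are additive and monotone under conditional mixing. Even the building blocks of their answer form an infinite-dimensional family, so these axioms do not select the Arimoto--Sibson measures. In the quantum case the ambiguity is greater, since each classical quantity has many extensions~\cite{Tomamichel,MBV,RGT}. Gour, Wilde, Brandsen and Geng~\cite{GWBG} proposed axioms for quantum conditional entropy and derived bounds from them. The uniqueness theorems of~\cite{Matsumoto,WGE} assume continuity properties and isolate the order $\alpha=1$. We know of no earlier complete classification of quantum conditional entropies or mutual informations that includes the R\'enyi orders.

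We give three such classifications, summarized in the table. In each, the additional axiom limits what a small register can change.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Object & Axioms besides additivity and normalization & Averages of \\
\hline
classical $\II(X,Y)$ & observer's operations; side information & $I_\alpha$, $\alpha\in[0,\infty]$ \\
quantum $\II(A,B)$ & uninformative channels; side information & $\tI_\alpha$, $\alpha\in[1/2,\infty]$ \\
quantum $\HH(A|B)$ & local data processing; chain rule & $\tH_\alpha$, $\alpha\in[1/2,\infty]$ \\
\hline
\end{tabular}
\end{center}

The proofs share one plan. Revealing $O(\log n)$ bits splits $n$ copies of a source into branches, in each of which the information has a single well-defined value $T$. Any measure satisfying the axioms then depends, up to $O(\log n)$, only on the law of $T$. It is therefore a monotone additive statistic of a real random variable, and these were classified by Mu, Pomatto, Strack and Tamuz~\cite{MPST24}. In the quantum case one of the measurements that define the branches is made on the \emph{purifying} system. This is what removes the usual freedom in choosing a quantum extension.

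Several ingredients are borrowed. The dimension chain rule was advocated as a criterion for conditional R\'enyi entropies by Fehr and Berens~\cite{FB}. Schur--Weyl measurements as a quantum method of types go back to~\cite{Hayashi,KW}, and they are used on several parties to build additive functionals in~\cite{CVZ,Vrana}. That the R\'enyi measures satisfy our axioms is essentially known~\cite{MDSFT,HT,LWD}; see~\cite{SHT} for a channel analogue. What is new are the converse statements in \Cref{thm:classical,thm:quantum,thm:entropy} and their corollaries.

\Cref{sec:prelim} collects the cited facts. \Cref{sec:classical} treats classical mutual information, \Cref{sec:quantum} quantum mutual information, and \Cref{sec:entropy} quantum conditional entropy. \Cref{sec:discussion} lists what remains open. Proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. The orders $\alpha\in\{0,1,\infty\}$ are defined by continuity.

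\subsection{R\'enyi Measures}

With $D_\alpha$ the R\'enyi divergence, Sibson $\alpha$-mutual information is
\begin{equation}\label{eq:sibson}
I_\alpha(X,Y)=\min_{Q_Y}D_\alpha(P_{XY}\|P_XQ_Y)
=\frac{\alpha}{\alpha-1}\log\sum_y\Big(\sum_xP_X(x)P_{Y|X}(y|x)^\alpha\Big)^{1/\alpha}.
\end{equation}
It is additive over independent pairs~\cite[Theorem 4.1]{EGI}. The sandwiched divergence~\cite{MDSFT,WWY} is
\[
\tD_\alpha(\rho\|\omega)=\frac1{\alpha-1}\log\tr\Big(\omega^{\frac{1-\alpha}{2\alpha}}\rho\,\omega^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha ,
\]
with the usual support conventions. It defines the quantum Sibson information and the optimized conditional entropy,
\[
\tI_\alpha(A,B)=\min_{\sigma_B}\tD_\alpha(\rho_{AB}\|\rho_A\otimes\sigma_B),\qquad
\tH_\alpha(A|B)=-\min_{\sigma_B}\tD_\alpha(\rho_{AB}\|\id_A\otimes\sigma_B).
\]
We use the following facts for $\alpha\in[1/2,\infty]$. The divergence $\tD_\alpha$ does not increase under channels~\cite{FL,Beigi}. Both $\tI_\alpha$ and $\tH_\alpha$ are additive over tensor products~\cite{HT}, and on classical states they reduce to Sibson's information and Arimoto's conditional entropy. For a state $\sum_kp_k\rho_k\otimes\pr{k}_K$ one has~\cite{MDSFT,Tomamichel}
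\begin{equation}\label{eq:flag}
\tH_\alpha(A|BK)=\frac{\alpha}{1-\alpha}\log\sum_kp_k\exp\Big(\frac{1-\alpha}{\alpha}\tH_\alpha(A|B)_{\rho_k}\Big).
\end{equation}
The next bounds are also known (see~\cite{LWD}); a short proof is in Appendix~\ref{app:prelim}.

\begin{lemma}[Dimension bounds]\label{lem:dim}
For all $\alpha>0$, with $U_Z$ uniform on $\mathcal Z$,
\[
D_\alpha(P_{EZ}\|Q_EU_Z)\le D_\alpha(P_E\|Q_E)+\log|\mathcal Z|,\qquad
\tD_\alpha(\rho_{EC}\|\omega_E\otimes\id_C)\le\tD_\alpha(\rho_E\|\omega_E)+\log|C|.
\]
\end{lemma}

\subsection{Monotone Additive Statistics}

For a bounded random variable $T$ let
\[
K_a(T)=\frac1a\log\E\big[e^{aT}\big],
\]
with $K_0$ the mean and $K_{-\infty},K_{\infty}$ the essential infimum and supremum. A real function $\Phi$ of the law of $T$ is \emph{monotone} if it respects first-order stochastic dominance. It is \emph{additive} if $\Phi(T+T')=\Phi(T)+\Phi(T')$ for independent $T,T'$.

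\begin{theorem}[{\cite[Theorem 1]{MPST24}}]\label{thm:mpst}
Let $\Phi$ be monotone and additive on bounded random variables, with $\Phi(c)=c$ for constants. Then there is a unique Borel probability measure $\mu$ on $[-\infty,\infty]$ such that $\Phi(T)=\int K_a(T)\,d\mu(a)$.
\end{theorem}

Call $T$ \emph{simple} if it takes finitely many values and $e^T$ is always rational. We use the theorem in the following form.

\begin{lemma}\label{lem:stat}
Let $\Phi$ be monotone and additive on the non-negative simple variables, with $\Phi(\log d)=\log d$ for integers $d\ge1$. Then it has a unique extension satisfying the hypotheses of \Cref{thm:mpst}.
\end{lemma}

\subsection{Schur--Weyl Blocks}

Schur--Weyl duality gives $(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda U_\lambda\otimes V_\lambda$, where permutations act irreducibly on $V_\lambda$. There are at most $(n+1)^d$ blocks, and $\dim U_\lambda\le(n+1)^{d^2}$; see~\cite{Hayashi}. Let $P_\lambda$ project onto block $\lambda$. A permutation-invariant operator $G\ge0$ supported on this block has the form $G'\otimes\id_{V_\lambda}$. Hence
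\begin{equation}\label{eq:sw}
\|G\|\le(n+1)^{d^2}\,\frac{\tr G}{\rank P_\lambda}.
\end{equation}

\section{Characterization of Sibson $\alpha$-Mutual Information}\label{sec:classical}

We think of $X$ as a secret and of $Y$ as what an observer sees.

\begin{definition}\label{def:classical}
A real function $\II(X,Y)$ of the joint distribution is an \emph{information measure} if it has the following properties.
\begin{enumerate}[(C1)]
\item Additivity: $\II((X,X'),(Y,Y'))=\II(X,Y)+\II(X',Y')$ for independent pairs.
\item Post-processing: $\II(X,Y')\le\II(X,Y)$ whenever $X-Y-Y'$ is a Markov chain.
\item Re-encoding: let $X'$ be obtained from $X$ through a channel $N_y$ selected by $Y=y$. If every $N_y$ maps $P_X$ to the law of $X'$, then $\II(X',Y)\le\II(X,Y)$.
\item Side information: there is a constant $\kappa$ such that $\II(X,(Y,Z))\le\II(X,Y)+\kappa\log|\mathcal Z|$ for all $X,Y,Z$.
\item Normalization: $\II(X,X)=\log d$ if $X$ is uniform on $d$ values.
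\end{enumerate}
\end{definition}

When $N_y$ does not depend on $y$, (C3) is the data processing inequality for the first argument. For uniform secrets it says that the observer gains nothing by relabeling or mixing the values of the secret, which is the conditional mixing axiom of~\cite{RHT}.

\begin{theorem}\label{thm:classical}
A function $\II$ is an information measure if and only if
\[
\II(X,Y)=\int_{[0,\infty]}I_\alpha(X,Y)\,dm(\alpha)
\]
for a Borel probability measure $m$. The measure $m$ is unique.
\end{theorem}

The Sibson informations are thus exactly the extreme points of the convex set of information measures. The proof is in Appendix~\ref{app:classical}, and it rests on the following pairs.

\begin{definition}
The pair $(X,Y)$ is \emph{flat} if every posterior $P_{X|Y=y}$ equals $P_X$ conditioned on some set $S_y$. Its \emph{information variable} is $T=-\log P_X(S_Y)$.
\end{definition}

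For a flat pair, \eqref{eq:sibson} reads
\begin{equation}\label{eq:flat}
I_\alpha(X,Y)=K_a(T),\qquad a=\frac{\alpha-1}{\alpha}.
\end{equation}
Every non-negative simple variable occurs. Suppose that $e^{-T}=q_k$ with probability $p_k$, and let $M$ be a common denominator of the $q_k$. Take $X$ uniform on $M$ values and draw $k$ independently. Let $Y=(k,S)$, where $S$ is a uniformly random set of size $q_kM$ containing $X$. We call this a \emph{standard flat pair}.

\begin{corollary}\label{cor:symmetric}
The only symmetric information measure is Shannon's mutual information.
\end{corollary}

\subsection{Examples}

Arimoto's mutual information violates data processing in the first argument~\cite{EGI}, hence (C3). The Lapidoth--Pfister information is symmetric, so \Cref{cor:symmetric} excludes it for $\alpha\ne1$. The next two examples show that neither (C3) nor (C4) can be dropped.

\begin{example}[Csisz\'ar's information]
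For $\alpha\in(0,1)\cup(1,\infty)$ let $I^C_\alpha=\min_Q\E[D_\alpha(P_{Y|X}(\cdot|X)\|Q)]$. It is additive~\cite{Nakiboglu}. It satisfies (C2) and (C5), and it satisfies (C4) by \Cref{lem:dim}. By symmetry it equals $I_\alpha$ on standard flat pairs, and these determine $m$. However, $I^C_\alpha(X,X)=H(X)$, whereas $I_\alpha(X,X)=H_{1/\alpha}(X)$. So it violates (C3), and no other axiom.
\end{example}

\begin{example}[No optimization over $Q_Y$]
The quantity $D_\alpha(P_{XY}\|P_XP_Y)$ satisfies every axiom other than (C4). On flat pairs it equals $K_{\alpha-1}(T)$. For $\alpha>2$ this lies outside the range $a\le1$ of \eqref{eq:flat}, so it is not an average of Sibson informations.
\end{example}

\section{Extension to Quantum Sibson $\alpha$-Mutual Information}\label{sec:quantum}

Axioms (C2) and (C3) both concern operations that cannot turn a useless observation into a useful one. In the quantum case we ask for monotonicity under all such operations, as is common in resource theories~\cite{BP}.

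\begin{definition}\label{def:quantum}
Let $\Lambda$ be a channel from $AB$ to $A'B'$ and let $\rho'=\Lambda(\rho_{AB})$. We call $\Lambda$ \emph{uninformative for $\rho$} if, for every state $\sigma_B$, the state $\Lambda(\rho_A\otimes\sigma_B)$ has the form $\rho'_{A'}\otimes\sigma'_{B'}$. A real function $\II(A,B)_\rho$ of bipartite states is a \emph{quantum information measure} if:
\begin{enumerate}[(Q1)]
\item it is additive over tensor products;
\item it does not increase under uninformative channels;
\item $\II(A,BC)\le\II(A,B)+2\log|C|$ for all states $\rho_{ABC}$;
\item it satisfies (C5) on classical states.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:quantum}
A function $\II$ is a quantum information measure if and only if
\[
\II(A,B)_\rho=\int_{[1/2,\infty]}\tI_\alpha(A,B)_\rho\,dm(\alpha)
\]
for a Borel probability measure $m$. The measure $m$ is unique and is determined by the values of $\II$ on classical states.
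\end{theorem}

The proof is in Appendix~\ref{app:quantum}. In particular, $I_\alpha$ extends to a quantum information measure if and only if $\alpha\ge1/2$, and then $\tI_\alpha$ is its only extension.

\section{Conditional Entropies and the Chain Rule}\label{sec:entropy}

Axiom (Q2) involves joint operations on $AB$. For conditional entropy, local operations suffice. The von Neumann entropy satisfies
\[
H(AC|B)=H(A|B)+H(C|AB)=H(A|BC)+H(C|B),
\]
and each term $H(C|\cdot)$ lies between $-\log|C|$ and $\log|C|$. We keep only two of the resulting inequalities. Let $\tau_d$ denote a maximally mixed state of dimension $d$ held on the $A$ side. Let $\Psi_d$ denote a maximally entangled state of Schmidt rank $d$ shared between the two sides.

\begin{definition}\label{def:entropy}
A real function $\HH(A|B)_\rho$ of bipartite states is a \emph{conditional entropy} if it has the following properties.
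\begin{enumerate}[(H1)]
\item Additivity over tensor products.
\item Data processing: it is invariant under isometries on $A$, and it does not decrease under channels on $B$.
\item Chain rule: for all states $\rho_{ABC}$,
\[
\HH(A|B)-\log|C|\ \le\ \HH(AC|B)\ \le\ \HH(A|BC)+\log|C|.
\]
\item Normalization: $\HH(\tau_d)=\log d$ and $\HH(\Psi_d)=-\log d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:entropy}
A function $\HH$ is a conditional entropy if and only if
\[
\HH(A|B)_\rho=\int_{[1/2,\infty]}\tH_\alpha(A|B)_\rho\,dm(\alpha)
\]
for a Borel probability measure $m$. The measure $m$ is unique and is determined by the values of $\HH$ on classical states.
\end{theorem}

The proof is in Appendix~\ref{app:entropy}. The following consequence is immediate from the proof.

\begin{corollary}\label{cor:extension}
Arimoto's conditional entropy of order $\alpha$ is the restriction of a conditional entropy to classical states if and only if $\alpha\ge1/2$. In that case the extension is unique and equals $\tH_\alpha$.
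\end{corollary}

Both halves of (H3) are needed.

\begin{example}[Petz entropies]
For $\alpha\in(0,1)\cup(1,2]$, the optimized Petz conditional entropy satisfies (H1), (H2), (H4) and the upper bound in (H3). It equals Arimoto's entropy on classical states, but it differs from $\tH_\alpha$~\cite{Tomamichel}. By \Cref{cor:extension} it violates the lower bound in (H3).
\end{example}

\begin{example}[No optimization over $\sigma_B$]
The entropy $-\tD_\alpha(\rho_{AB}\|\id_A\otimes\rho_B)$ satisfies (H1), (H2) and (H4). By \Cref{lem:dim} it also satisfies the lower bound in (H3). On $\sum_kp_k\tau_{u_k}\otimes\pr{k}$ it equals $K_{1-\alpha}(\log u_k)$, whereas \eqref{eq:flag} only produces $K_a$ with $|a|\le1$. For $\alpha>2$ it therefore violates the upper bound in (H3).
\end{example}

\section{Discussion, Extensions, and Open Problems}\label{sec:discussion}

\subsection{The Range of Orders}

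\Cref{thm:mpst} allows every $a\in[-\infty,\infty]$. In \eqref{eq:flat}, the values $a>1$ would correspond to negative orders $\alpha$, whose status is raised in~\cite[Section 9.1]{EGI}. The side information axiom excludes them. In the quantum case, dephasing an entangled state by one bit also excludes $a<-1$. The familiar range $\alpha\in[1/2,\infty]$ is the symmetric interval $|a|\le1$, and purification acts on it by $a\mapsto-a$.

\subsection{What Remains Open}

Axiom (C3) is not among the properties listed in~\cite{EGI}. We do not know the classification when it is weakened to ordinary data processing. We also do not know whether (Q2) can be replaced by local axioms, as is possible for conditional entropy. Finally, our results do not classify quantum R\'enyi \emph{divergences}, and they do not cover infinite alphabets or dimensions.

\section{Conclusions}

Additivity and data processing leave room for many R\'enyi generalizations of mutual information and conditional entropy. Together with the observer's re-encoding, a bound on the effect of small registers leaves only averages of Sibson's informations. The quantum versions of these requirements leave only the sandwiched Sibson informations and the optimized sandwiched entropies, with orders at least $1/2$.

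\app­endix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:dim}}

It suffices to treat $\alpha\notin\{1,\infty\}$, with a finite right-hand side. The classical bound follows because $\sum_zP(e,z)^\alpha$ is at most $P(e)^\alpha$ for $\alpha>1$ and at least $P(e)^\alpha$ for $\alpha<1$.

For the quantum bound put $G_{EC}=\omega_E^{\gamma}\rho_{EC}\,\omega_E^{\gamma}$ with $\gamma=\frac{1-\alpha}{2\alpha}$, and let $g=G/\tr G$. The two divergences are $\frac{\alpha}{\alpha-1}\log\tr G$ minus the R\'enyi entropies $H_\alpha(EC)_g$ and $H_\alpha(E)_g$, respectively. Purify $g$ by a system $F$. Fully depolarizing $C$ is a mixture of unitaries, so it does not decrease $H_\alpha$. Hence
\[
H_\alpha(E)=H_\alpha(FC)\le H_\alpha(F)+\log|C|=H_\alpha(EC)+\log|C|.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:stat}}

For simple $T$ put $\Phi(T)=\Phi(T+\log d)-\log d$, with $d$ a large integer. This is well defined, monotone and additive, and it fixes the constants $\log(u/v)$ for positive integers $u,v$. These constants are dense in $\mathbb R$, so $|\Phi(T)-\Phi(T')|\le\|T-T'\|_\infty$.

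Every bounded $T$ is a uniform limit of simple functions of $T$. So $\Phi$ extends by continuity, and the extension is monotone, additive and fixes all constants. Any such extension is $1$-Lipschitz in the supremum norm, which gives uniqueness. \qed

\section{Proofs for Section~\ref{sec:classical}}\label{app:classical}

\subsection{Proof of Theorem~\ref{thm:classical}}

Each $I_\alpha$ satisfies (C1) and (C5). It satisfies (C2) and (C3) by data processing for $D_\alpha$, and (C4) with $\kappa=1$ by \Cref{lem:dim}. The extreme orders follow by continuity, and averaging preserves the axioms. Conversely, let $\II$ be an information measure.

\emph{Step 1: flat pairs are ordered by their information variables.} Let $(X,Y)$ and $(X',Y')$ be flat, with $T$ stochastically dominating $T'$. Couple $Y$ and $Y'$ so that
\[
q:=P_X(S_Y)\le P_{X'}(S'_{Y'})\quad\text{almost surely}.
\]
Let the observer generate $Y'$ from $Y$ according to this coupling. By (C2) this leaves $\II$ unchanged.

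Given $(y,y')$, re-encode the secret as follows. If $x\in S_y$, draw the output from $P_{X'}(\cdot|S'_{y'})$. Otherwise draw it from
\[
\frac{P_{X'}-q\,P_{X'}(\cdot|S'_{y'})}{1-q},
\]
which is a probability distribution by the choice of coupling. (If $q=1$ the second case does not arise.) Each of these channels maps $P_X$ to $P_{X'}$. Since $X\in S_Y$ almost surely, the output and $Y'$ have the joint law of $(X',Y')$. By (C3) and (C2), $\II(X',Y')\le\II(X,Y)$.

\emph{Step 2: the statistic.} For non-negative simple $T$, let $\Phi(T)$ be the value of $\II$ on a standard flat pair. By Step 1 it is well defined and monotone. It is additive because a product of flat pairs is flat, and $\Phi(\log d)=\log d$ by (C5). By \Cref{lem:stat}, $\Phi=\int K_a\,d\mu(a)$ for a unique $\mu$. Approximating $T$ from above and below by simple variables, Step 1 gives $\II(X,Y)=\Phi(T)$ for every flat pair.

\emph{Step 3: $\mu((1,\infty])=0$.} Let $X$ and $Y$ be independent and uniform on $M$ values. This pair is flat with $T=0$, so $\II(X,Y)=0$. Let $Z$ indicate whether $X=Y$. Then $(X,(Y,Z))$ is flat, and its information variable is non-negative and equals $\log M$ with probability at least $1/M$. Thus $K_a(T)\ge0$ for all $a$, and $K_a(T)\ge(1-1/a)\log M$ for $a>1$. By (C4),
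\[
\log M\int_{(1,\infty]}(1-1/a)\,d\mu(a)\le\kappa\log2 .
\]
Letting $M\to\infty$ proves the claim. Let $m$ be the image of $\mu$ under $a\mapsto\alpha=1/(1-a)$. By \eqref{eq:flat}, $\II=\int I_\alpha\,dm$ on flat pairs.

\emph{Step 4: general pairs.} Take $n$ independent copies of $(X,Y)$ and let $Z_n$ be their joint type. The likelihood $P_{Y|X}^n(y^n|x^n)$ depends only on the joint type, so $(X^n,(Y^n,Z_n))$ is flat. By (C1), (C2) and (C4),
\[
0\le\II(X^n,(Y^n,Z_n))-n\,\II(X,Y)\le\kappa|\mathcal X||\mathcal Y|\log(n+1).
\]
The same bounds hold for every $I_\alpha$ with $\kappa=1$. Hence $n\,\II(X,Y)=n\int I_\alpha(X,Y)\,dm+O(\log n)$. Divide by $n$ and let $n\to\infty$. Uniqueness of $m$ follows from that of $\mu$. \qed

\subsection{Proof of Corollary~\ref{cor:symmetric}}

Let $X$ be a fair bit, and let $Y$ be its output through an erasure channel with erasure probability $1/2$. Let $T$ be uniform on $\{0,\log2\}$. From \eqref{eq:sibson}, as in~\cite[Example 3.2]{EGI},
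\[
I_\alpha(X,Y)=K_{(\alpha-1)/\alpha}(T),\qquad I_\alpha(Y,X)=K_{\alpha-1}(T).
\]
The map $a\mapsto K_a(T)$ is strictly increasing, and $\alpha-1>(\alpha-1)/\alpha$ for all $\alpha\ne1$ in $[0,\infty]$. Symmetry therefore forces $m$ to be concentrated at $\alpha=1$. \qed

\section{Proofs for Section~\ref{sec:quantum}}\label{app:quantum}

For $\alpha\ge1/2$, $\tI_\alpha$ satisfies (Q1) and (Q4). It satisfies (Q2) by data processing, and (Q3) by \Cref{lem:dim} with the choice $\sigma_{BC}=\sigma_B\otimes\id_C/|C|$. So do averages.

Conversely, let $\II$ be a quantum information measure. The operations in (C2) and (C3) are uninformative, so on classical states $\II$ is an information measure with $\kappa=2$. Let $\Phi=\int K_a\,d\mu$ be its statistic from Appendix~\ref{app:classical}. We already know that $\mu((1,\infty])=0$.

\subsection{Two Lemmas}

\begin{lemma}[Pinching]\label{lem:pinch}
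Let $P_1,\dots,P_m$ be a projective measurement on $B$, or one on $A$ that commutes with $\rho_A$. Replacing $\rho$ by $\sum_jP_j\rho P_j$ changes $\II$ by at most $2\log m$.
\end{lemma}

\begin{proof}
Apply $U_s=\sum_je^{2\pi ijs/m}P_j$ with $s$ uniform on $m$ values, and record $s$ on the $B$ side. This channel and the one that undoes it are both uninformative, so $\II$ is unchanged. Discarding $s$ gives the pinched state. Now use (Q2) and (Q3).
\end{proof}

\begin{lemma}[Flat ensembles]\label{lem:qflat}
Let $\rho=\sum_kp_k\rho_k\otimes\pr{k}_K$, with $K$ on the $B$ side. Let $\pi=\rho_A$ and $c\ge1$. Suppose that for each $k$ there are a number $t_k$, a state $\sigma_k$ on $B$, and a projector $\Pi_k$ with $\Pi_k\rho_k=\rho_k$, such that
\[
\rho_k\le c\,e^{t_k}\,\pi\otimes\sigma_k,\qquad G_k:=\tr_A[(\pi\otimes\id)\Pi_k]\le c\,e^{-t_k}\id .
\]
If $T=t_k$ with probability $p_k$, then $|\II(A,BK)_\rho-\Phi(T)|\le\log(4c)$.
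\end{lemma}

\begin{proof}
Taking traces in the first inequality gives $e^{-t_k}\le c$.

\emph{Upper bound.} Choose rational numbers $q_k\in[e^{-t_k}/(4c),\,e^{-t_k}/(2c)]$, so that $q_k\le1/2$. Take a standard flat pair $(X,(k,S))$ with these parameters. Measure it, output $k$, and prepare
\[
\rho_k\ \text{ if }X\in S,\qquad \frac{\pi\otimes\sigma_k-q_k\rho_k}{1-q_k}\ \text{ otherwise}.
\]
The flat pair is mapped to $\rho$. If instead $X$ is uniform and $(k,S)$ is fixed, the output is $\pi\otimes\sigma_k\otimes\pr{k}$. The channel is therefore uninformative, and $\II(A,BK)_\rho\le\Phi(T)+\log(4c)$.

\emph{Lower bound.} Let $M=\lceil4c^2\rceil$. Adjoin a uniform variable $J$ with $M$ values to the $A$ side, and a copy $J'$ to the $B$ side. This adds $\log M$ to $\II$. Now choose rational numbers $q_k\in[ce^{-t_k}/M,\,2ce^{-t_k}/M]$, so that again $q_k\le1/2$. Then
\[
0\le F_k:=\frac{q_k\id-G_k/M}{1-1/M}\le\id .
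\]
Measure $K$, $J$ and $J'$. Apply the test $\Pi_k$ if $J=J'$, and the test $\id_A\otimes F_k$ otherwise. On the true state the test always accepts. Suppose instead that $AJ$ has its true marginal and is independent of the $B$ side, which is in any state. Then, given $K=k$, the test accepts with probability exactly $q_k$.

Take a standard flat pair with parameters $q_k$, and draw $S$ from its law given $k$. Output $(k,S)$ on the $B$ side. On the $A$ side, output a uniform element of $S$ if the test accepts, and of the complement of $S$ otherwise. This channel is uninformative, and it produces the standard flat pair. Hence
\[
\II(A,BK)_\rho+\log M\ge\Phi(T)+\log M-\log(2c).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}

\emph{Step 1: $\mu([-\infty,-1))=0$.} \Cref{lem:qflat} applies to $\Psi_M$ with one branch, $c=1$ and $t=2\log M$. So $\II(\Psi_M)\ge2\log M-O(1)$.

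Pinch $B$ with the two projectors $\pr{1}$ and $\id-\pr{1}$, and record the outcome. This changes $\II$ by $O(1)$. The branches are a pure product state, with probability $1/M$, and $\Psi_{M-1}$. With $\pi=\id/M$ they satisfy \Cref{lem:qflat} for $c=1$, with $t=\log M$ and $t=\log(M(M-1))$ respectively. Hence $\Phi(T)\ge2\log M-O(1)$.

On the other hand, $K_a(T)\le2\log M$ for all $a$, and $K_a(T)\le(1+1/|a|)\log M$ for $a<-1$. Therefore
\[
\log M\int_{[-\infty,-1)}(1-1/|a|)\,d\mu(a)=O(1).
\]
Letting $M\to\infty$ proves the claim.

\emph{Step 2: tensor powers.} Fix $\rho_{AB}$ and a purification $\psi_{ABR}$. The operator $\pi=\rho_A^{\otimes n}$ has polynomially many distinct eigenvalues $s_j$; let $E_j$ be its eigenprojectors. Let $P_\lambda$ and $P_\nu$ be the Schur--Weyl projectors on $B^n$ and $R^n$, with ranks $b_\lambda$ and $r_\nu$. For $k=(j,\lambda,\nu)$ write
\[
(E_j\otimes P_\lambda\otimes P_\nu)|\psi\rangle^{\otimes n}=\sqrt{p_k}\,|\psi_k\rangle ,
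\]
and keep the indices with $p_k>0$. Let $\rho_k$ be the marginal of $\psi_k$ on $A^nB^n$.

The state $\sum_kp_k\rho_k$ is $\rho^{\otimes n}$ pinched by $\{E_j\}$ and $\{P_\lambda\}$, and its marginal on $A^n$ is $\pi$. The index $k$ takes polynomially many values. By \Cref{lem:pinch}, (Q2) and (Q3), the value of $\II$ on $\sum_kp_k\rho_k\otimes\pr{k}$ is $n\,\II(A,B)_\rho+O(\log n)$.

Let $d=\max(|B|,|R|)$ and $c=(n+1)^{d^2}$. Each $\psi_k$ is invariant under simultaneous permutations of the copies. The state $\rho_k$ has the same non-zero spectrum as the marginal of $\psi_k$ on $R^n$. So $\rank\rho_k\le r_\nu$, and $\|\rho_k\|\le c/r_\nu$ by \eqref{eq:sw}. With $t_k=\log\big(b_\lambda/(r_\nu s_j)\big)$ this gives
\[
\rho_k\le\frac{c}{r_\nu}E_j\otimes P_\lambda\le c\,e^{t_k}\,\pi\otimes\frac{P_\lambda}{b_\lambda}.
\]
Let $\Pi_k$ be the support projector of $\rho_k$. Then $G_k=s_j\tr_{A^n}\Pi_k$ is permutation invariant, is supported on block $\lambda$, and has trace at most $s_jr_\nu$. By \eqref{eq:sw}, $G_k\le c\,e^{-t_k}\id$. Let $T_n=t_k$ with probability $p_k$. \Cref{lem:qflat} now yields
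\begin{equation}\label{eq:qnormal}
n\,\II(A,B)_\rho=\Phi(T_n)+O(\log n).
\end{equation}
Neither $T_n$ nor the implied constant depends on $\II$.

\emph{Step 3: identification.} Apply \eqref{eq:qnormal} to $\tI_\alpha$, whose statistic is $K_a$ with $a=(\alpha-1)/\alpha$. This gives $K_a(T_n)=n\tI_\alpha(A,B)_\rho+O(\log n)$, uniformly over $a\in[-1,1]$. Integrate against $\mu$, which is supported on this interval, and compare with \eqref{eq:qnormal}. Dividing by $n$ and letting $n\to\infty$ proves the representation. Uniqueness follows from \Cref{thm:classical}. \qed

\section{Proofs for Section~\ref{sec:entropy}}\label{app:entropy}

For $\alpha\ge1/2$, $\tH_\alpha$ satisfies (H1), (H2) and (H4). The lower bound in (H3) is \Cref{lem:dim}. The upper bound follows by choosing $\sigma_{BC}=\sigma_B\otimes\id_C/|C|$. Averaging preserves the axioms. For the rest of this appendix, $\HH$ is an arbitrary conditional entropy.

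\subsection{Elementary Consequences of the Axioms}

\emph{Small registers.} By (H2) and (H3),
\begin{equation}\label{eq:small}
\HH(A|BC)\le\HH(A|B)\le\HH(AC|B)+\log|C|\le\HH(A|BC)+2\log|C|.
\end{equation}
So moving $C$ between the two sides changes $\HH$ by at most $\log|C|$. Adding $C$ to the $B$ side, or removing it, changes $\HH$ by at most $2\log|C|$. Discarding $C$ from the $A$ side lowers $\HH$ by at most $\log|C|$.

\emph{Dephasing.} Dephasing a $d$-dimensional tensor factor of $A$ does not decrease $\HH$. To see this, adjoin $\tau_d$, which adds $\log d$. Apply the $d$ phase unitaries controlled by it, and then discard it, which loses at most $\log d$.

\emph{Duality.} For a pure state on $ABR$ put $\HH^*(A|R)=-\HH(A|B)$. By (H2) this depends only on the marginal on $AR$. We claim that $\HH^*$ is again a conditional entropy.

Additivity and invariance under isometries on $A$ are clear. A channel on $R$ is an isometry followed by handing a system to $B$, so (H2) carries over. For a pure state on $ACBR$,
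\[
\HH^*(A|R)=-\HH(A|BC),\qquad \HH^*(AC|R)=-\HH(AC|B),\qquad \HH^*(A|RC)=-\HH(A|B).
\]
So the two inequalities of (H3) are exchanged. The two conditions of (H4) are exchanged as well.

\subsection{Ensembles}

An \emph{ensemble} with $m$ branches is a state $\sum_{k=1}^mp_k\rho_k\otimes\pr{k}_K$, with $K$ on the $B$ side. We write $\en{\rho_k}$ for its entropy $\HH(A|BK)$. In this subsection the $p_k$ are fixed. We write $x\lesssim y$ if $x\le y+C\log(2m)$ for an absolute constant $C$, and $x\approx y$ if this holds in both directions.

Channels on the $B$ side may depend on $k$. Isometries on the $A$ side that depend on $k$ change the entropy by at most $2\log m$: move $K$ to the $A$ side, apply the controlled isometry, and move $K$ back. So the branches may live on different spaces, and the way in which they are embedded in common spaces affects $\en{\rho_k}$ only up to $\approx$.

If $\psi_k$ purifies $\rho_k$, then $\sum_k\sqrt{p_k}\,|\psi_k\rangle|k\rangle|k\rangle$ purifies the ensemble. Hence $-\en{\rho_k}$ is the value of $\HH^*$ on the ensemble of the marginals $\psi_k^{AR}$. This duality exchanges $\tau_d$ and $\Psi_d$.

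\begin{lemma}[Branchwise rules]\label{lem:rules}
Let $c_1,\dots,c_m$ be positive integers.
\begin{enumerate}[(a)]
\item If $\beta_k$ and $\gamma_k$ are states on the $A$ side and $\beta_k$ majorizes $\gamma_k$, then $\en{\rho_k\otimes\beta_k}\lesssim\en{\rho_k\otimes\gamma_k}$.
\item Let $\rho_k$ be a state on $ABC_k$ with $|C_k|=c_k$. Write $\rho_k'$ and $\rho_k''$ for this state with $C_k$ on the $A$ side and on the $B$ side, respectively. Then $\en{\rho_k'}\lesssim\en{\rho_k''\otimes\tau_{c_k}}$.
\item $\en{\rho_k\otimes\tau_{c_k}\otimes\Psi_{c_k}}\approx\en{\rho_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Embed all the $\beta_k$ and $\gamma_k$ in one register. By the Schur--Horn theorem~\cite{Horn}, some unitary turns $\beta_k$ into a matrix whose diagonal is the spectrum of $\gamma_k$. Apply these unitaries and dephase the register.

(b) Let $D=\prod_kc_k$. By (H1) and (H4), $\en{\rho_k'}+\log D=\en{\rho_k'\otimes\tau_D}$. In branch $k$ write $\tau_D=\tau_{c_k}\otimes\tau_{D/c_k}$. Use a $k$-dependent isometry to collect $C_k$ and the factor $\tau_{D/c_k}$ into a register $C$ of dimension $D$, the same in all branches. By (H3), the entropy is at most $\log D$ plus the entropy with $C$ moved to the $B$ side. There, discard the factor $\tau_{D/c_k}$, which does not decrease the entropy. The two terms $\log D$ cancel.

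(c) Apply (b) to $\rho_k$ tensored with a maximally entangled state between a new part of the $A$ side and $C_k$. When $C_k$ is on the $A$ side, this factor is a local pure state and can be removed by an isometry. Hence $\en{\rho_k}\lesssim\en{\rho_k\otimes\Psi_{c_k}\otimes\tau_{c_k}}$. The same inequality for $\HH^*$ is the reverse one.
\end{proof}

An ensemble with branches $\tau_{u_k}\otimes\Psi_{v_k}$ is called \emph{canonical}. Its \emph{variable} $T$ equals $\log(u_k/v_k)$ with probability $p_k$. If $u_k/v_k\le u_k'/v_k'$ for all $k$, parts (c) and (a) give
\begin{equation}\label{eq:canon}
\en{\tau_{u_k}\otimes\Psi_{v_k}}\approx\en{\tau_{u_kv_k'}\otimes\Psi_{v_kv_k'}}\lesssim\en{\tau_{u_k'v_k}\otimes\Psi_{v_kv_k'}}\approx\en{\tau_{u_k'}\otimes\Psi_{v_k'}}.
\end{equation}

\begin{lemma}[Balanced ensembles]\label{lem:balanced}
Let $\psi_k$ be pure states on $AB_kR_k$, with $|B_k|=b_k$ and $|R_k|=r_k$. Suppose that, for some $c\ge1$,
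\[
\|\psi_k^{B}\|\le c/b_k,\qquad\|\psi_k^{R}\|\le c/r_k .
\]
Then $\big|\en{\psi_k^{AB}}-\en{\tau_{r_k}\otimes\Psi_{b_k}}\big|\le C\log(2mc)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\gamma_k$ be the state $\psi_k^{AB}$ held entirely on the $A$ side. Its norm equals that of $\psi_k^R$. It is therefore majorized by $\tau_{r_k'}$, where $r_k'=\max(1,\lfloor r_k/c\rfloor)$. Parts (c), (b) and (a) of \Cref{lem:rules}, in this order, give
\[
\en{\psi_k^{AB}}\approx\en{\psi_k^{AB}\otimes\Psi_{b_k}\otimes\tau_{b_k}}\gtrsim\en{\gamma_k\otimes\Psi_{b_k}}\gtrsim\en{\tau_{r_k'}\otimes\Psi_{b_k}}.
\]
Since $r_k\le\lceil2c\rceil r_k'$, part (a) together with (H1) and (H4) shows that the last term is $\gtrsim\en{\tau_{r_k}\otimes\Psi_{b_k}}-\log\lceil2c\rceil$. This is the lower bound. The same bound for $\HH^*$, with $B_k$ and $R_k$ exchanged, is the upper bound.
\end{proof}

The estimates so far have logarithmic errors. Additivity removes them.

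\begin{lemma}[The statistic]\label{lem:qstat}
There is a unique Borel probability measure $\mu$ on $[-\infty,\infty]$ such that every canonical ensemble, however embedded, has entropy $\Phi(T)=\int K_a(T)\,d\mu(a)$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'$ be canonical, with $T$ stochastically dominated by $T'$. We show that $\HH(\omega)\le\HH(\omega')$.

Regard $\omega^{\otimes n}$ as an ensemble whose branch index is the type of $k^n$, with $k^n$ itself counted as part of $B$. The type is computed reversibly on the $B$ side, and it takes polynomially many values. Consider a type class of size $N$. On it the products $u=\prod_iu_{k_i}$ and $v=\prod_iv_{k_i}$ are constant. The marginals on $B$ and on the purifying system are maximally mixed, with ranks $Nv$ and $Nu$.

By \Cref{lem:balanced} with $c=1$, $n\HH(\omega)$ is within $O(\log n)$ of the entropy of a canonical ensemble with polynomially many branches. The variable of this ensemble is a sum of $n$ independent copies of $T$. The same holds for $\omega'$ and $T'$.

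The first sum is stochastically dominated by the second. So we can couple the two branch indices in such a way that the first variable never exceeds the second. Refining either index to the coupled pair is a reversible channel on the $B$ side, and it leaves polynomially many branches. Now \eqref{eq:canon} gives $n\HH(\omega)\le n\HH(\omega')+O(\log n)$, as required.

Thus the entropy of a canonical ensemble is a monotone function $\Phi$ of the law of its variable. It is additive because products of canonical ensembles are canonical, and $\Phi(\log d)=\log d$ by (H4). Apply \Cref{lem:stat}. The extension it provides agrees with $\Phi$ on all simple variables, by additivity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy} and Corollary~\ref{cor:extension}}

\emph{Step 1: $\mu$ is supported on $[-1,1]$.} Start from $\tau_M$, viewed as a classical variable, and give the $B$ side one bit that says whether this variable equals $1$. By \eqref{eq:small} the entropy is at least $\log M-2\log2$. The result is a canonical ensemble, with $T=0$ with probability $1/M$ and $T=\log(M-1)$ otherwise. We have $K_a(T)\le\log M$ for all $a$, and $K_a(T)\le(\log M)/|a|$ for $a<-1$. Hence
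\[
\log M\int_{[-\infty,-1)}(1-1/|a|)\,d\mu(a)\le2\log2
\]
for every $M$, and so $\mu([-\infty,-1))=0$.

The statistic of $\HH^*$ is $-\Phi(-T)=\int K_{-a}(T)\,d\mu(a)$. The same argument applied to $\HH^*$ gives $\mu((1,\infty])=0$.

\emph{Step 2: tensor powers.} Fix $\rho_{AB}$ and a purification $\psi_{ABR}$, and consider $\psi^{\otimes n}$. Apply local isometries that write the Schur--Weyl label $\lambda$ of $B^n$ into two registers $L,L'$, and the label $\nu$ of $R^n$ into two registers $N,N'$. Add $N$ to the $B$ side and remove $L'$ from it. By \eqref{eq:small} the entropy changes by $O(\log n)$.

The result is an ensemble indexed by $k=(\lambda,\nu)$, with polynomially many branches. Its branches are the marginals of the pure states defined by
\[
\sqrt{p_k}\,|\psi_k\rangle=(\id\otimes P_\lambda\otimes P_\nu)|\psi\rangle^{\otimes n}.
\]
Each $\psi_k$ is invariant under simultaneous permutations. Take $B_k$ and $R_k$ to be the ranges of $P_\lambda$ and $P_\nu$. By \eqref{eq:sw}, the hypothesis of \Cref{lem:balanced} holds with $c=(n+1)^{d^2}$, where $d=\max(|B|,|R|)$. Together with \Cref{lem:qstat} this yields
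\begin{equation}\label{eq:hnormal}
n\,\HH(A|B)_\rho=\Phi(T_n)+O(\log n),\qquad T_n=\log\frac{\rank P_\nu}{\rank P_\lambda}.
\end{equation}
Neither the law of $T_n$ nor the implied constant depends on $\HH$.

\emph{Step 3: identification.} By \eqref{eq:flag}, the statistic of $\tH_\alpha$ is $K_a$ with $a=(1-\alpha)/\alpha$. This maps $[1/2,\infty]$ onto $[-1,1]$. Applying \eqref{eq:hnormal} to $\tH_\alpha$ gives $K_a(T_n)=n\tH_\alpha(A|B)_\rho+O(\log n)$, uniformly over this interval.

Let $m$ be the image of $\mu$ under $a\mapsto1/(1+a)$. Integrating against $\mu$ and comparing with \eqref{eq:hnormal}, we obtain
\[
n\,\HH(A|B)_\rho=n\int\tH_\alpha(A|B)_\rho\,dm(\alpha)+O(\log n).
\]
Divide by $n$ and let $n\to\infty$.

Finally, canonical ensembles with all $v_k=1$ are classical. Every simple variable becomes the variable of such an ensemble after adding $\log D$ for a suitable integer $D$. So the classical values of $\HH$ determine $\Phi$, and hence $m$. On these ensembles Arimoto's entropy of order $\alpha$ equals $K_{(1-\alpha)/\alpha}(T)$. By the uniqueness of $\mu$, any extension of it has $\mu$ concentrated at $(1-\alpha)/\alpha$. By Step 1 this is possible only for $\alpha\ge1/2$, and the extension is then $\tH_\alpha$. \qed

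\end{document}
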